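\documentclass[a4paper,11pt]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_\rho}
\newcommand{\PP}{\mathbb{P}_\rho}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deff}{d_{\mathrm{eff}}}
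\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Additive functionals of non-gradient exclusion: a short proof]{Additive functionals of the reversible non-gradient exclusion process: a short proof of the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu, Yang and Zhao [arXiv:2606.13442] determined the scaling limit of $\int_0^t f(\eta_s)\dd s$ for the reversible speed-change exclusion process on $\Z^d$ and every centered local function $f$. In the two critical cases their proof rests on quantitative homogenization. We give a short, self-contained proof of the whole theorem. A corrector of fixed range is enough, the two critical cases are treated together, and the concentration of the quadratic variation follows from the inequalities of Efron--Stein and Hilbert. The same argument gives the fractional Brownian limit in dimension one.
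\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a particle system $(\eta_t)_{t\ge0}$ in equilibrium and a centered local function $f$, one wants to know the size and the limiting law of
\[
\Gamma_t(f):=\int_0^t f(\eta_s)\dd s .
\]
For reversible dynamics, Kipnis and Varadhan \cite{KV} obtained a Brownian limit on the scale $\sqrt t$ whenever $f\in H^{-1}$. This condition can fail in low dimension when the number of particles is conserved. For the symmetric simple exclusion process, the work of Kipnis \cite{Kip}, Sethuraman and Xu \cite{SX} and Sethuraman \cite{Set} leads to the normalizations
\[
a(N,1):=N^{3/4},\qquad a(N,2):=\sqrt{N\log N},\qquad a(N,d):=\sqrt N\quad(3\le d\le\infty).
\]
The right normalization also depends on the \emph{degree} of $f$, which is the order of vanishing of its mean as a function of the density \cite{SX,QJS}. The two parameters enter through the \emph{effective dimension} $\deff:=d\cdot\deg(f)$.

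For the speed-change exclusion process, Gon\c{c}alves and Jara \cite{GJ} settled the case $\deff=1$. Gu, Yang and Zhao \cite{GYZ} recently treated the critical case $\deff=2$ and reached the following conclusion.

\begin{theorem}[\cite{GYZ}]\label{thm.informal}
For the reversible speed-change exclusion process and every nonzero centered local function $f$, the process $\big(\Gamma_{Nt}(f)/a(N,\deff)\big)_{t\ge0}$ converges in law to a non-degenerate Gaussian process.
\end{theorem}

The purpose of this paper is to give a simpler proof, covering every value of $\deff$. The probabilistic results taken from the literature are the construction of the process, the martingale central limit theorem and the Kipnis--Varadhan theorem. No result on non-gradient systems is assumed.

\subsection{Main result}
Configurations are elements $\eta$ of $\{0,1\}^{\Z^d}$, and bonds are unordered pairs $b=\{x,y\}$ of neighboring sites. Let $\eta^b$ be $\eta$ with the two values on $b$ exchanged. We set $\pi_bV(\eta):=V(\eta^b)-V(\eta)$ and $\tau_xV(\eta):=V(\eta(x+\cdot))$. The process has generator
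\[
\LL:=\sum_b c_b\,\pi_b .
\]

\begin{hypothesis}\label{hyp}
The rates satisfy the following conditions.
\begin{enumerate}
\item Each $c_b$ is local, and $0<c_-\le c_b\le c_+<\infty$.
\item $c_{b+x}=\tau_xc_b$ for all $b$ and $x$.
\item $c_b$ does not depend on the two occupation variables on $b$.
\end{enumerate}
\end{hypothesis}

We fix $\rho\in(0,1)$ and start the process from the Bernoulli product measure $\PP$, which is reversible. For a local function $f$, put $\bar f(\rho):=\E[f]$ and
\[
\deg(f):=\inf\{n\ge0:\bar f^{(n)}(\rho)\ne0\}\in\{0,1,\dots,\infty\}.
\]
The compressibility is $\chi:=\rho(1-\rho)$. The diffusion matrix $\DD=\DD(\rho)$ is the symmetric matrix given by
\begin{equation}\label{eq.D}
v\cdot\DD v:=\frac1{2\chi}\inf_{F\text{ local}}\sum_{i=1}^d\E\Big[c_{0,e_i}\Big(v_i\big(\eta(0)-\eta(e_i)\big)+\pi_{0,e_i}\sum_x\tau_xF\Big)^2\Big].
\end{equation}
Finally, $\|f\|_{-1}^2:=\sup_{V\text{ local}}\E[2fV+V\LL V]$.

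The precise form of Theorem~\ref{thm.informal} consists of the next two statements, which are Theorems~1.3 and~1.4 of \cite{GYZ}. In both, Hypothesis~\ref{hyp} is in force, $f$ is centered and local, and convergence is in law in $C(\R_+,\R)$ as $N\to\infty$.

\begin{theorem}\label{thm.basic}
The process $\big(\Gamma_{Nt}(f)/a(N,d)\big)_{t\ge0}$ converges to the centered Gaussian process with covariance
\begin{align*}
&\frac{2\chi\,\bar f'(\rho)^2}{3\sqrt{\pi\DD}}\big(t^{3/2}+s^{3/2}-|t-s|^{3/2}\big)&&\text{if }d=1,\\
&\frac{\chi\,\bar f'(\rho)^2}{2\pi\sqrt{\det\DD}}\,(t\wedge s)&&\text{if }d=2,\\
&2\|f\|_{-1}^2\,(t\wedge s)&&\text{if }d\ge3.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm.next}
If $d=1$ and $\deg(f)=2$, then $\big(\Gamma_{Nt}(f)/\sqrt{N\log N}\big)_{t\ge0}$ converges to a Brownian motion with covariance
\[
\frac{\chi^2\,\bar f''(\rho)^2}{4\pi\DD}\,(t\wedge s).
\]
If $\deff>2$, then $\|f\|_{-1}<\infty$ and $\big(\Gamma_{Nt}(f)/\sqrt N\big)_{t\ge0}$ converges to a Brownian motion with covariance $2\|f\|_{-1}^2(t\wedge s)$.
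\end{theorem}

\subsection{Related literature}
The closest work is \cite{GYZ}, which to our knowledge contains the only earlier proof of the critical cases. We keep its plan of approximating the resolvent by a two-scale expansion and applying the martingale central limit theorem. Two further devices come from there. One is a random slope that ignores the sites near the corrector. The other is the use of forward and backward martingales for tightness, an idea that goes back to Lyons and Zheng \cite{LZ}. The martingale approach to occupation times is due to \cite{KV,Kip,Set,QJS}.

The proof in \cite{GYZ} uses correctors on boxes that grow with $N$. It imports the quantitative homogenization and sharp relaxation estimates of \cite{FGW,GY}; the same correctors are applied to quadratic fluctuation fields in \cite{GZ}. In degree two it also needs an exact formula and heat kernel bounds for two exclusion particles, Schatten norm estimates and a diagram expansion. For $\deff=1$ it refers to \cite{GJ}, which relies on the equilibrium fluctuation theorem. None of these is used here. In exchange, our intermediate estimates carry no rate of convergence, and the theorems require none.

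Local correctors and the decomposition of stationary forms are the core of the non-gradient method of Varadhan \cite{Var} and Quastel \cite{Qua}. See \cite{FUY,Fun} for the present model and \cite{BS} for a general setting. Proposition~\ref{prop.hodge} is a form of Varadhan's theorem, and we claim no novelty for it. Our proof runs his cutoff argument in one chaos at a time, a reduction that Savu \cite{Savu} used for Ginzburg--Landau models. The description of the diffusion matrix by divergence-free flows is the subject of Shapira's paper \cite{Sha}.

\subsection{Outline of the proof}
Let $n=\deg(f)$ with $dn\le2$, and let $G_\lambda=(\lambda-\LL)^{-1}f$. We compare $G_\lambda$ with the Green function $g_\lambda$ of a constant-coefficient operator on $\Z^{dn}$. The natural scale is $\sigma^2=ng_\lambda(0)$, which diverges as $\lambda\to0$. Three observations carry the proof.

\subsubsection{A fixed corrector suffices}
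The gradient of $g_\lambda$ has $\ell^2$ norm of order $\sigma$, while its second differences stay bounded in $\ell^2$. We choose a local corrector of accuracy $\eps$ and keep it fixed as $\lambda\to0$. Every error caused by its range is then $o(\sigma)$, however large that range is.

\subsubsection{The flux error is a sum of cycles}
Up to $\eps$, the corrected flux differs from the homogenized flux by translates of one local divergence-free flow. Such a flow stays divergence-free when multiplied by a slope that depends only on distant sites. So the replacement argument is the same for a deterministic slope ($n=1$) and for a random one ($n=2$).

\subsubsection{Concentration is an operator bound}
For $n=2$, the carr\'e du champ is close to a weighted sum of the squares of $\sum_yk(x,y)(\eta(y)-\rho)$, where $k$ is essentially a gradient of $g_\lambda$. The Efron--Stein inequality bounds its variance by a multiple of $\|k\|_{\op}^2\|k\|_{\ell^2}^2$. Hilbert's inequality shows that the first factor is $o(\sigma^2)$.

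\subsection{Organization of paper}
Section~\ref{sec.pre} sets up the tools and proves the flux replacement. Section~\ref{sec.KV} treats $\deff\ge3$, and Section~\ref{sec.crit} treats both cases with $\deff=2$. Section~\ref{sec.sub} treats $\deff=1$ and concludes the proof of the theorems.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}
We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\PP)$, and also for those of $\ell^2$ spaces.

\subsubsection{Fock space}
Put $\xi_x:=\chi^{-1/2}(\eta(x)-\rho)$. The products $\xi_A:=\prod_{x\in A}\xi_x$ over finite sets $A\subset\Z^d$ form an orthonormal basis of $L^2(\PP)$. We write $V=\sum_A\hat V(A)\xi_A$, so $V$ is local exactly when $\hat V$ has finite support.

Let $A^b$ be the image of $A$ under the transposition of the endpoints of $b$. Then $\xi_A(\eta^b)=\xi_{A^b}(\eta)$. Let $\K_n$ be the graph whose vertices are the $n$-point sets, with an edge between $A$ and $A^b$ whenever they differ. It is connected and its degrees are at most $2dn$. Taking the expectation of a local function $f$ at another density gives
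\begin{equation}\label{eq.kappa}
\kappa_n:=\sum_{A\in\K_n}\hat f(A)=\frac{\chi^{n/2}}{n!}\,\bar f^{(n)}(\rho).
\end{equation}

\subsubsection{Forms}
A \emph{form} is a family $w=(w_b)_b$ in $L^2(\PP)$ with $w_b(\eta^b)=-w_b(\eta)$. We set
\[
\ip{w,w'}:=\frac12\sum_b\E[w_bw'_b],\qquad \|w\|^2:=\ip{w,w}.
\]
For example, $\nabla V:=(\pi_bV)_b$ is a form. If $w$ is a form, then so is $cw:=(c_bw_b)_b$, by Hypothesis~\ref{hyp}(3).

The formula $w(A,A^b):=\hat w_b(A)$ identifies forms with antisymmetric functions on the oriented edges of the graphs $\K_n$, $n\ge1$. In this picture, $\|w\|^2$ is the sum of $w^2$ over unoriented edges, and $\nabla V(A,B)=\hat V(B)-\hat V(A)$.

A form is \emph{local} if it is supported on finitely many edges. A \emph{cycle} is a local form $J$ such that $\ip{J,\nabla V}=0$ for all $V\in L^2(\PP)$. The unit flow around a closed path of $\K_n$ is a cycle.

Translations act on forms by $(\tau_xw)_{b+x}:=\tau_x(w_b)$, and invariant forms are called \emph{stationary}. Stationary forms make up a Hilbert space for
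\[
\ip{\Psi,\Psi'}_*:=\frac12\sum_{i=1}^d\E[\Psi_{0,e_i}\Psi'_{0,e_i}].
\]
Equivalently, $\|\Psi\|_*^2$ is the sum of $\Psi^2$ over translation classes of edges. If $W$ is a local form, then $[W]:=\sum_x\tau_xW$ is stationary and $\ip{\Psi,[W]}_*=\ip{\Psi,W}$.

\subsubsection{Diffusion matrix}
Define stationary forms $\omega^1,\dots,\omega^d$ by
\[
\omega^j_{x,x+e_i}:=\delta_{ij}(\xi_x-\xi_{x+e_i}).
\]
They are an orthonormal basis of the stationary forms supported on $\K_1$. Formula \eqref{eq.D} reads
\begin{equation}\label{eq.D2}
v\cdot\DD v=\inf\big\{\ip{\Psi,c\Psi}_*:\ \Psi=v\cdot\omega+[\nabla F],\ F\text{ local}\big\}.
\end{equation}
For local $F$ we have $\ip{\omega^j,[\nabla F]}_*=\sum_x\big(\hat F(\{x+e_j\})-\hat F(\{x\})\big)=0$. Hence $c_-|v|^2\le v\cdot\DD v\le c_+|v|^2$.

\subsection{Comparison with the lattice $\Z^{dn}$}
Given $z=(z_1,\dots,z_n)\in(\Z^d)^n$, insert the points in order, moving each in the direction $e_1$ to the first site not yet taken. Call the resulting set $A(z)\in\K_n$. If the points are distinct, none of them moves. For a function $h$ on $\K_n$, let $\tilde h(z):=h(A(z))$.

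\begin{lemma}\label{lem.lift}
There is $C=C(d,n)$ such that $\|\tilde h\|\le C\|h\|$ and, for every $\Lambda\subset\Z^d$,
\[
\sum_{z\sim z'\text{ in }\Lambda^n}\big(\tilde h(z)-\tilde h(z')\big)^2\le C\sum_{\substack{A\sim B\text{ in }\K_n\\ \dist(A\triangle B,\Lambda)\le C}}\big(h(A)-h(B)\big)^2 .
\]
\end{lemma}

\begin{proof}
Each point moves by less than $n$, so $A(\cdot)$ is at most $n^n$-to-one. This gives the first bound.

If $z\sim z'$, the points of $A(z)$ and $A(z')$ can be matched within distance $2n$. Bring the points to their partners one at a time, each by a transposition of two sites. Each transposition at most doubles the largest remaining distance. A transposition at lattice distance $\ell$ is a product of fewer than $2\ell$ exchanges across bonds. So $A(z)$ and $A(z')$ are joined by a path of bounded length, whose bonds are at bounded distance from the points of $z$. Each edge lies on boundedly many of these paths, and the Cauchy--Schwarz inequality along the paths concludes.
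\end{proof}

For a local function $V$, we write $V_n(z):=\hat V(A(z))$ for $z\in(\Z^d)^n$. This function is symmetric when $n\le2$.

\subsection{Flux replacement}

\begin{proposition}\label{prop.hodge}
The space of stationary forms is the orthogonal sum
\[
\operatorname{span}\{\omega^1,\dots,\omega^d\}\ \oplus\ \overline{\{[\nabla F]:F\text{ local}\}}\ \oplus\ \overline{\{[J]:J\text{ a cycle}\}}.
\]
\end{proposition}

\begin{proof}
We have seen that the first two spaces are orthogonal. On any finite set of bonds, $\omega^j$ and $[\nabla F]$ agree with gradients of local functions, so both are orthogonal to the third space.

Let $\Psi$ be orthogonal to all three spaces. It vanishes on $\K_1$. Fix $n\ge2$. Since $\Psi$ sums to zero along closed paths, there is a function $h$ on $\K_n$ with $\Psi(A,B)=h(B)-h(A)$. Below, diameters are taken in the supremum norm.

\emph{Step 1: $h$ is translation invariant.} By stationarity, $h(A+e_j)-h(A)$ does not depend on $A$. Shifting the points of $A$ one at a time, in decreasing order of the $j$-th coordinate, writes it as a sum of $n$ values of $\Psi$. The sets visited have diameter at least $\diam A-1$. Since $\|\Psi\|_*<\infty$, these values tend to zero as $\diam A\to\infty$. So the constant is zero.

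\emph{Step 2: cutoff.} Let $\Lambda=\{1,\dots,3\ell\}^d$, and let $m_\ell$ be the average of $\tilde h$ over $\Lambda^n$. The Poincar\'e inequality on the cube $\Lambda^n\subset\Z^{dn}$ and Lemma~\ref{lem.lift} give
\[
\sum_{A\in\K_n,\,A\subset\Lambda}(h(A)-m_\ell)^2\le C\ell^{2+d}\|\Psi\|_*^2 .
\]
Every translation class of sets of diameter at most $2\ell$ has at least $\ell^d$ members inside $\Lambda$. So the sum of $(h-m_\ell)^2$ over these classes is at most $C\ell^2\|\Psi\|_*^2$. Put
\[
h_\ell(A):=(h(A)-m_\ell)\,\min\{1,(2-\diam A/\ell)_+\}.
\]
The cutoff changes by at most $1/\ell$ along an edge. Hence the gradient of $h_\ell$ is bounded in $\|\cdot\|_*$, uniformly in $\ell$. It equals $\Psi$ on each fixed edge of $\K_n$ for large $\ell$, so it converges weakly to $\Psi\1_{\K_n}$.

Moreover, $h_\ell$ is translation invariant and lives on finitely many classes. Keeping one set from each class gives a local function $F_\ell$ such that this gradient is $[\nabla F_\ell]$. Therefore $\|\Psi\1_{\K_n}\|_*^2=\lim_\ell\ip{\Psi,[\nabla F_\ell]}_*=0$.
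\end{proof}

For a $d$-tuple $\Psi=(\Psi^j)_j$ of stationary forms, we write $\|\Psi\|_*^2:=\sum_j\|\Psi^j\|_*^2$. We also write $(\DD\omega)^j:=\sum_i\DD_{ij}\omega^i$.

\begin{corollary}\label{cor.flux}
For every $\eps>0$, there are centered local functions $F=(F^j)_{j\le d}$ and cycles $J=(J^j)_{j\le d}$ such that $\Phi:=\omega+[\nabla F]$ satisfies
\[
\|c\Phi-\DD\omega-[J]\|_*\le\eps,\qquad \max_{i,j}|\ip{\Phi^i,c\Phi^j}_*-\DD_{ij}|\le\eps .
\]
\end{corollary}

\begin{proof}
Let $\Phi_\infty^j$ be the projection of $\omega^j$ onto the orthogonal complement of the forms $[\nabla F]$, for the equivalent inner product $\ip{\cdot,c\,\cdot}_*$. Then $c\Phi^j_\infty$ is $\ip{\cdot,\cdot}_*$-orthogonal to every $[\nabla F]$. By \eqref{eq.D2},
\[
\ip{\omega^i,c\Phi_\infty^j}_*=\ip{\Phi_\infty^i,c\Phi_\infty^j}_*=\DD_{ij}.
\]
So $c\Phi_\infty^j-(\DD\omega)^j$ belongs to the third space in Proposition~\ref{prop.hodge}. Approximate it by $[J^j]$, and approximate $\Phi^j_\infty-\omega^j$ by $[\nabla F^j]$.
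\end{proof}

\subsection{Resolvent and limit theorems}
The process is Feller, and local functions are a core for $\LL$ \cite[Sections I.3 and IV.4]{Lig}. For $\lambda>0$, put
\[
\ip{U,V}_{1,\lambda}:=\lambda\ip{U,V}+\ip{c\nabla U,\nabla V},
\]
and let $H^1$ be the closure of the local functions for the norm $\|\cdot\|_{1,\lambda}$. The function $G_\lambda:=(\lambda-\LL)^{-1}f$ is continuous, lies in $H^1$, and satisfies $\ip{G_\lambda,V}_{1,\lambda}=\ip{f,V}$ for $V\in H^1$. Dynkin's formula gives
\begin{equation}\label{eq.dynkin}
\Gamma_t(f)=M^\lambda_t+G_\lambda(\eta_0)-G_\lambda(\eta_t)+\lambda\int_0^tG_\lambda(\eta_s)\dd s ,
\end{equation}
where the martingale $M^\lambda$ jumps by $\pi_bG_\lambda$ at rate $c_b$. Its predictable brackets are
\[
\ip{M^\lambda,M^{\lambda'}}_t=\int_0^tQ(G_\lambda,G_{\lambda'})(\eta_s)\dd s,\qquad Q(U,V):=\sum_bc_b\,\pi_bU\,\pi_bV .
\]
We use two classical limit theorems.

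\begin{proposition}[Martingale CLT, {\cite[Section VIII.3]{JS}}]\label{prop.mclt}
Let $Y^N$ be square-integrable c\`adl\`ag martingales starting from $0$, and let $v$ be a deterministic continuous function. Suppose that for all $t,\delta>0$, $\ip{Y^N}_t\to v(t)$ in probability and
\[
\mathbb{E}\sum_{s\le t}|\Delta Y^N_s|^2\1_{\{|\Delta Y^N_s|>\delta\}}\to0 .
\]
Then $Y^N$ converges in law, in the Skorokhod topology, to $(B_{v(t)})_{t\ge0}$, where $B$ is a standard Brownian motion.
\end{proposition}

\begin{proposition}[Kipnis--Varadhan, \cite{KV}]\label{prop.KV}
For a stationary, reversible and ergodic Markov process and $f\in L^2$ with $\|f\|_{-1}<\infty$, the process $(\Gamma_{Nt}(f)/\sqrt N)_{t\ge0}$ converges in law in $C(\R_+,\R)$ to a Brownian motion with covariance $2\|f\|_{-1}^2(t\wedge s)$.
\end{proposition}

Our process is ergodic. Indeed, $\nabla V=0$ forces $\hat V$ to be constant, hence zero, on each of the infinite graphs $\K_n$, $n\ge1$.

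\section{Regime of the Kipnis--Varadhan theorem}\label{sec.KV}

On $(\Z^d)^n$, let $\partial_m$ be the $\R^d$-valued forward difference gradient in the $m$-th point, and let $\partial=(\partial_1,\dots,\partial_n)$. Put
\[
\A:=\sum_{m=1}^n\partial_m^*\DD\,\partial_m,\qquad g_\lambda=g_\lambda^{(n)}:=(\lambda+\A)^{-1}\delta_0 .
\]
The symbol $\alpha(p)$ of $\A$ is smooth and comparable to $|p|^2$ on $[-\pi,\pi]^{dn}$. It equals $\sum_mp_m\cdot\DD p_m+O(|p|^3)$. The Fourier transform of $g_\lambda$ is $1/(\lambda+\alpha)$, so $g_\lambda$ is summable and symmetric in the $n$ points. Integrating in $p$, we find as $\lambda\to0$
\begin{equation}\label{eq.g0}
g_\lambda(0)\sim\frac1{2\sqrt{\DD\lambda}}\quad(dn=1),\qquad
g_\lambda(0)\sim\frac{\log(1/\lambda)}{4\pi(\det\DD)^{n/2}}\quad(dn=2),
\end{equation}
while $g_\lambda(0)$ stays bounded if $dn\ge3$. In the same way,
\begin{equation}\label{eq.gL2}
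\lambda\|g_\lambda\|^2\le C\qquad(dn=2).
\end{equation}

\begin{lemma}\label{lem.source}
Let $f$ be centered and local. For every local $V$ and every $\lambda>0$,
\[
\Big|\ip{f,V}-\sum_{n\ge1}\kappa_nV_n(0)\Big|\le C_f\|\nabla V\|,\qquad |V_n(0)|\le C_n\,g^{(n)}_\lambda(0)^{1/2}\|V\|_{1,\lambda}.
\]
\end{lemma}

\begin{proof}
We have $\ip{f,V}=\sum_A\hat f(A)\hat V(A)$, a sum over a fixed finite family of nonempty sets. Joining $A\in\K_n$ to $A(0)$ by a path gives $|\hat V(A)-V_n(0)|\le C_A\|\nabla V\|$. This proves the first bound.

For the second, write $V_n(0)=\ip{g_\lambda,(\lambda+\A)V_n}$. The Cauchy--Schwarz inequality gives $V_n(0)^2\le g_\lambda(0)\ip{V_n,(\lambda+\A)V_n}$, and Lemma~\ref{lem.lift} bounds the last factor by $C\|V\|_{1,\lambda}^2$.
\end{proof}

\begin{proposition}\label{prop.super}
If $\deff\ge3$, then $\|f\|_{-1}<\infty$, so Proposition~\ref{prop.KV} applies.
\end{proposition}

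\begin{proof}
By \eqref{eq.kappa}, $\kappa_n\ne0$ only if $dn\ge3$. Letting $\lambda\to0$ in Lemma~\ref{lem.source} gives $|\ip{f,V}|\le C\|\nabla V\|$ for all local $V$.
\end{proof}

\section{Critical cases $\deff=2$}\label{sec.crit}

Let $n=\deg(f)$. Sections~\ref{sub.slope}--\ref{sub.carre} assume only $dn\le2$, so they also cover $d=n=1$. Dividing $f$ by a constant, we assume $\kappa_n=1$. We write $G=G_\lambda$, $g=g_\lambda^{(n)}$ and
\[
\sigma^2=\sigma_\lambda^2:=n\,g_\lambda(0),
\]
which tends to infinity as $\lambda\to0$. By \eqref{eq.g0}, $g_\lambda^{(m)}(0)=o(\sigma^2)$ for each $m>n$. So Lemma~\ref{lem.source} gives, uniformly in local $V$,
\begin{equation}\label{eq.source}
\ip{f,V}=V_n(0)+o(\sigma)\|V\|_{1,\lambda},\qquad\text{and hence}\qquad\|G\|_{1,\lambda}\le C\sigma .
\end{equation}

Fix $\eps\in(0,1)$, and take $F,J,\Phi$ from Corollary~\ref{cor.flux}. Choose $r$ so large that the ball $\{|x|\le r-1\}$ contains the sites $e_i$, all bonds $b$ with $J_b\ne0$, and all sites on which $F$, $c_{0,e_i}$, $\Phi_{0,e_i}$ and $[J]_{0,e_i}$ depend.

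We first let $\lambda\to0$ and then $\eps\to0$. Constants $C$ depend on neither parameter, while $C_\eps$ and the terms $o(\cdot)$ may depend on $\eps$. A form is said to be $o(\sigma)$ when its norm is.

\subsection{The homogenized slope}\label{sub.slope}
Let $k^0:=n\,\partial_1g$. We define a kernel $k$ and a \emph{slope} $Z_x\in\R^d$ as follows.
\begin{itemize}
\item If $n=1$, then $k:=k^0$, $Z_x:=k(x)$ and $\|k\|_{\op}:=\sup_x|k(x)|$.
\item If $n=2$ (so $d=1$), then $k(x,y):=k^0(x,y)\1_{\{|x-y|>r\}}$ and $Z_x:=\sum_yk(x,y)\xi_y$. Here $\|k\|_{\op}$ is the norm of the matrix $k$ on $\ell^2(\Z)$.
\end{itemize}
In both cases $Z_x$ does not depend on the sites within distance $r$ of $x$, and $\sum_x\E|Z_x|^2=\|k\|^2$.

\begin{lemma}\label{lem.slope}
We have $\|k\|\le\|k^0\|\le C\sigma$, and
\[
\|k-k^0\|+\|\partial k\|+\|k\|_{\op}=o(\sigma),\qquad\sum_x\E|Z_x|^4=o(\sigma^4).
\]
\end{lemma}

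\begin{proof}
The first bound follows from $\ip{g,\A g}\le g(0)$. Since $|p|^2/(\lambda+\alpha(p))$ is bounded, Plancherel's identity gives $\|\partial k^0\|\le C$. We also use the elementary inequality
\[
\sup\phi^2\le2\|\phi\|\,\|\phi(\cdot+1)-\phi\|,\qquad\phi\in\ell^2(\Z).
\]

If $n=1$, we apply it along lattice lines and get $\|k\|_{\op}^2\le C\sigma$.

If $n=2$, we apply it to $k^0(x,\cdot)$ and sum over $x$. This gives
\[
\|k-k^0\|^2\le2(2r+1)\|k^0\|\,\|\partial k^0\|\le C_\eps\sigma,
\]
and therefore $\|\partial k\|=o(\sigma)$. The Fourier transform of $k^0$ is bounded by $C/(|p_1|+|p_2|)$. Hilbert's inequality \cite[Chapter IX]{HLP} states that the kernel $1/(p_1+p_2)$ defines a bounded operator on $L^2(\R_+)$. Hence $\|k^0\|_{\op}\le C$, and $\|k\|_{\op}\le C+\|k-k^0\|=o(\sigma)$.

In both cases $\E|Z_x|^4\le C(\E|Z_x|^2)^2\le C\|k\|_{\op}^2\,\E|Z_x|^2$. Summing over $x$ gives the last claim.
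\end{proof}

For a $d$-tuple $\Psi$ of stationary forms such that each $\Psi_{0,e_i}$ depends only on the sites in $\{|x|\le r\}$, define the form
\[
(Z\Psi)_{x,x+e_i}:=\sum_jZ_x^j\,\Psi^j_{x,x+e_i}.
\]
The two factors are independent, so
\begin{equation}\label{eq.ZPsi}
\|Z\Psi\|\le\|k\|\,\|\Psi\|_*\le C\sigma\|\Psi\|_* .
\end{equation}

\subsection{Two-scale expansion}
Write $g(A)$ for the value of $g$ at any ordering of $A\in\K_n$, and put
\[
u=u_\lambda:=n\sum_{A\in\K_n}g(A)\,\xi_A,\qquad U:=u+\sum_xZ_x\cdot\tau_xF .
\]
Since $g$ is summable, both functions belong to $H^1$.

\begin{proposition}\label{prop.twoscale}
As $\lambda\to0$,
\[
\lambda\|G-u\|^2=o(\sigma^2),\qquad\|\nabla G-Z\Phi\|\le C\eps\sigma+o(\sigma).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: freezing the slope.} For $W=\nabla F$ or $W=J$, we claim that
\begin{equation}\label{eq.freeze}
\sum_xZ_x\cdot\tau_xW=Z[W]+o(\sigma).
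\end{equation}
On the bond $b=\{x,x+e_i\}$, the difference is $\sum_{|x'-x|\le r}(Z_{x'}-Z_x)\cdot(\tau_{x'}W)_b$. The functions $W_b$ are bounded. For $|v|\le r$ we have $\sum_x\E|Z_{x+v}-Z_x|^2\le C_\eps\|\partial k\|^2$. So \eqref{eq.freeze} follows from Lemma~\ref{lem.slope}.

\emph{Step 2: the gradient of $U$.} We show that
\begin{equation}\label{eq.gradU}
\|U-u\|\le C_\eps\sigma,\qquad\nabla U=Z\Phi+o(\sigma).
\end{equation}
Expand $F$ in the basis $(\xi_B)$, where $B\ne\emptyset$ because $F$ is centered. For $n=1$, the functions $\xi_{B+x}$ are orthonormal as $x$ varies. For $n=2$, each basis element occurs as $\xi_y\xi_{B+x}$, with $|x-y|>r$, for at most $|B|+1$ pairs $(x,y)$. Either way, $\|U-u\|\le C_\eps\|k\|$.

Consider the edge of $\K_n$ from $\{x,y\}$ to $\{x+e_i,y\}$, where $y$ is omitted if $n=1$. On this edge, $\nabla u$ equals $k_i^0(x,y)$ and $Z\omega$ equals $k_i(x,y)$. Hence $\|\nabla u-Z\omega\|\le\|k-k^0\|=o(\sigma)$.

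By the choice of $r$, no exchange affects both $Z_x$ and $\tau_xF$. Therefore
\[
\pi_b(U-u)=\sum_xZ_x\cdot\pi_b\tau_xF+\sum_x(\pi_bZ_x)\cdot\tau_xF .
\]
By \eqref{eq.freeze}, the first sum defines the form $Z[\nabla F]+o(\sigma)$. The second sum vanishes if $n=1$. If $n=2$ and $b=\{y,y+1\}$, it equals
\[
(\xi_y-\xi_{y+1})\sum_x\partial_2k(x,y)\,\tau_xF .
\]
Since $F$ is centered and local, its mean square is at most $C_\eps\sum_x\partial_2k(x,y)^2$. The sum of these bounds over $y$ is $o(\sigma^2)$. This proves \eqref{eq.gradU}.

\emph{Step 3: the flux of $U$.} Let $R:=c\Phi-\DD\omega-[J]$. By \eqref{eq.gradU} and \eqref{eq.freeze},
\[
c\nabla U=Z(\DD\omega)+\sum_xZ_x\cdot\tau_xJ+ZR+o(\sigma),
\]
and $\|ZR\|\le C\eps\sigma$ by \eqref{eq.ZPsi}. We test this identity against $\nabla V$, with $V$ local.

The cycles contribute nothing. Indeed, $Z_x$ is unchanged by the exchanges on the bonds that carry $\tau_xJ$, so
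\[
\ip{Z_x^j\,\tau_xJ^j,\nabla V}=\ip{\tau_xJ^j,\nabla(Z_x^jV)}=0 .
\]
For the main term we compute on the edges of $\K_n$, as in Step~2. Lemmas~\ref{lem.lift} and~\ref{lem.slope} give
\[
\ip{Z(\DD\omega),\nabla V}=\ip{\DD k,\partial_1V_n}=\ip{\DD k^0,\partial_1V_n}+o(\sigma)\|\nabla V\| .
\]
Since $g$ and $V_n$ are symmetric,
\[
\ip{\DD k^0,\partial_1V_n}=\ip{\A g,V_n}=V_n(0)-\lambda\ip{g,V_n}.
\]
Next, $\ip{g,V_n}=\ip{u,V}$ if $n=1$. If $n=2$, the two differ only by the terms on the diagonal, and \eqref{eq.gL2} gives
\[
\lambda|\ip{g,V_n}-\ip{u,V}|\le C\lambda\|g\|\,\|V\|\le C\|V\|_{1,\lambda}.
\]
Finally, $\lambda|\ip{U-u,V}|\le C_\eps\sqrt\lambda\,\sigma\|V\|_{1,\lambda}$. Collecting these estimates and using \eqref{eq.source}, we obtain
\[
|\ip{U-G,V}_{1,\lambda}|=|\ip{U,V}_{1,\lambda}-\ip{f,V}|\le\big(C\eps\sigma+o(\sigma)\big)\|V\|_{1,\lambda}.
\]
By density, $\|U-G\|_{1,\lambda}\le C\eps\sigma+o(\sigma)$. Together with \eqref{eq.gradU}, this gives the second claim. It also gives the first, because $G-u$ does not depend on $\eps$.
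\end{proof}

\subsection{Homogenization of the carr\'e du champ}\label{sub.carre}

\begin{proposition}\label{prop.carre}
For fixed $\mu,\nu,\delta>0$, as $\lambda\to0$,
\begin{align}
\E\big|Q(G_{\mu\lambda},G_{\nu\lambda})-2n\ip{g_{\mu\lambda},\A g_{\nu\lambda}}\big|&=o(\sigma_\lambda^2),\label{eq.lln}\\
\sum_b\E\big[(\pi_bG_\lambda)^2\1_{\{|\pi_bG_\lambda|>\delta\sigma_\lambda\}}\big]&=o(\sigma_\lambda^2).\label{eq.lind}
\end{align}
\end{proposition}

\begin{proof}
By polarization, for \eqref{eq.lln} it suffices to compare $Q(H,H)$ with $2n\ip{h,\A h}$, where $H=G_{\mu\lambda}\pm G_{\nu\lambda}$ and $h=g_{\mu\lambda}\pm g_{\nu\lambda}$. In Steps~1 and~2, the letters $k^0,k,Z$ denote the corresponding linear combinations. Since $\sigma_{\mu\lambda}$ and $\sigma_{\nu\lambda}$ are comparable to $\sigma=\sigma_\lambda$, the bounds of Lemma~\ref{lem.slope} still hold, and $\|\nabla H-Z\Phi\|\le C\eps\sigma+o(\sigma)$.

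\emph{Step 1: the expectation.} Define a bounded local matrix by $\aaa^{jl}:=\sum_ic_{0,e_i}\Phi^j_{0,e_i}\Phi^l_{0,e_i}$. Put $\aaa_x:=\tau_x\aaa$ and
\[
S:=\sum_bc_b(Z\Phi)_b^2=\sum_xZ_x\cdot\aaa_xZ_x .
\]
As $\|\nabla H\|\le C\sigma$, the Cauchy--Schwarz inequality gives $\E|Q(H,H)-S|\le C\eps\sigma^2+o(\sigma^2)$. The variables $\aaa_x$ and $Z_x$ are independent, and $|\E[\aaa]-2\DD|\le C\eps$ by Corollary~\ref{cor.flux}. Moreover, $\ip{k^0,\DD k^0}=n\ip{h,\A h}$. Hence
\[
\big|\E[S]-2n\ip{h,\A h}\big|\le C\eps\sigma^2+o(\sigma^2).
\]
Since $\eps$ is arbitrary, \eqref{eq.lln} will follow from $\Var(S)=o(\sigma^4)$.

\emph{Step 2: the variance.} If $n=1$, the summands of $S$ have finite range of dependence. So $\Var(S)\le C_\eps\sum_x|Z_x|^4=o(\sigma^4)$.

If $n=2$, a superscript $y$ will denote the value after flipping $\eta(y)$. The Efron--Stein inequality reads
\[
\Var(S)\le\sum_A|A|\,\hat S(A)^2=\chi\sum_y\E\big[(S^y-S)^2\big].
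\]
The flip changes $Z_x$ by $\pm\chi^{-1/2}k(x,y)$, with a sign independent of $x$. It can change $\aaa_x$ only if $|x-y|\le r$, and then $k(x,y)=0$. Thus
\[
S^y-S=\sum_{|x-y|\le r}(\aaa_x^y-\aaa_x)Z_x^2\pm2\chi^{-1/2}\sum_xk(x,y)\aaa_xZ_x+\chi^{-1}\sum_xk(x,y)^2\aaa_x .
\]
We square each term, take the expectation and sum over $y$. Up to a factor $C_\eps$, the three results are bounded respectively by
\[
\sum_x\E[Z_x^4],\qquad\|k\|_{\op}^2\sum_x\E[Z_x^2],\qquad\sum_y\Big(\sum_xk(x,y)^2\Big)^2 .
\]
Each is at most $C\|k\|_{\op}^2\|k\|^2=o(\sigma^4)$. This proves \eqref{eq.lln}.

\emph{Step 3: the jumps.} For real $t,t'$ and $\beta>0$, we have
\[
t^2\1_{\{|t|>2\beta\}}\le4(t-t')^2+4\beta^{-2}t'^4 ,
\]
as one sees by distinguishing whether $|t'|\le|t|/2$. Take $t=\pi_bG_\lambda$, $t'=(Z\Phi)_b$ and $2\beta=\delta\sigma$, where $Z$ is again the slope of $g_\lambda$. The left-hand side of \eqref{eq.lind} is then at most
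\[
8\|\nabla G_\lambda-Z\Phi\|^2+C_\eps(\delta\sigma)^{-2}\sum_x\E|Z_x|^4\le C\eps^2\sigma^2+o(\sigma^2).
\]
Letting $\eps\to0$ finishes the proof.
\end{proof}

\subsection{Martingale CLT and tightness}

\begin{proposition}\label{prop.crit}
If $dn=2$ and $\kappa_n=1$, then $\big(\Gamma_{Nt}(f)/\sqrt{N\log N}\big)_{t\ge0}$ converges in law in $C(\R_+,\R)$ to a Brownian motion with covariance
\[
\frac{n}{2\pi(\det\DD)^{n/2}}\,(t\wedge s).
\]
\end{proposition}

\begin{proof}
Take $\lambda=1/N$. By \eqref{eq.g0}, it suffices to show that $\Gamma_{N\cdot}(f)/(\sigma\sqrt N)$ converges to $\sqrt2B$.

\emph{Step 1: the martingale.} Let $Y^N_t:=M^\lambda_{Nt}/(\sigma\sqrt N)$. By \eqref{eq.gL2},
\[
2n\ip{g,\A g}=2\sigma^2-2n\lambda\|g\|^2=2\sigma^2+O(1).
\]
So \eqref{eq.lln} and stationarity give
\[
\ip{Y^N}_t=\sigma^{-2}\int_0^tQ(G,G)(\eta_{Ns})\dd s\longrightarrow2t\quad\text{in }L^1 .
\]
The condition on jumps in Proposition~\ref{prop.mclt} follows from \eqref{eq.lind}. Hence $Y^N$ converges to $\sqrt2B$.

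\emph{Step 2: the remainder.} By \eqref{eq.gL2}, $\lambda\|u\|^2\le C$. Proposition~\ref{prop.twoscale} then gives $\|G\|=o(\sigma\sqrt N)$. By stationarity, for all fixed $t$ and $T$,
\[
\frac{G(\eta_{Nt})}{\sigma\sqrt N}\to0,\qquad\frac{\lambda}{\sigma\sqrt N}\int_0^{NT}|G(\eta_s)|\dd s\to0\qquad\text{in }L^2 .
\]
With \eqref{eq.dynkin}, this proves convergence of the finite-dimensional distributions.

\emph{Step 3: tightness.} Let $\check Y^N$ be the analogue of $Y^N$ for the process reversed on $[0,NT]$. By reversibility, it has the same law as $Y^N$ on $[0,T]$. Adding \eqref{eq.dynkin} to its reversed version cancels the boundary terms. For each $t\le T$ we get, almost surely,
\[
\frac{\Gamma_{Nt}(f)}{\sigma\sqrt N}=\frac12\big(Y^N_t+\check Y^N_T-\check Y^N_{T-t}\big)+\frac{\lambda}{\sigma\sqrt N}\int_0^{Nt}G(\eta_s)\dd s .
\]
Both martingales converge in law to continuous processes, and the last term tends to zero uniformly on $[0,T]$. This controls the modulus of continuity of the left-hand side, which is therefore tight in $C([0,T],\R)$.
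\end{proof}

\section{Subcritical case $\deff=1$}\label{sec.sub}

\subsection{Fractional Brownian limit}

\begin{proposition}\label{prop.sub}
If $d=n=1$ and $\kappa_1=1$, then $\Gamma^N_t:=N^{-3/4}\Gamma_{Nt}(f)$ converges in law in $C(\R_+,\R)$ to the centered Gaussian process $\Gamma^\infty$ with covariance
\[
\int_0^t\!\!\int_0^s\frac{\dd s'\dd t'}{\sqrt{4\pi\DD|t'-s'|}}=\frac{2}{3\sqrt{\pi\DD}}\big(t^{3/2}+s^{3/2}-|t-s|^{3/2}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: tightness.} For large $t$, we apply \eqref{eq.dynkin} with $\lambda=1/t$, and then \eqref{eq.source} and \eqref{eq.g0}:
\[
\E[\Gamma_t(f)^2]\le Ct\|G_{1/t}\|_{1,1/t}^2\le Ct^{3/2}.
\]
For bounded $t$ this bound is trivial. Hence $\E|\Gamma^N_t-\Gamma^N_s|^2\le C|t-s|^{3/2}$, and Kolmogorov's criterion gives tightness.

\emph{Step 2: reduction to Laplace transforms.} For $\mu>0$, let
\[
X^N(\mu):=\mu\int_0^\infty e^{-\mu t}\Gamma_t^N\dd t=N^{-3/4}\int_0^\infty e^{-\mu t/N}f(\eta_t)\dd t .
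\]
By the moment bound of Step~1, along a convergent subsequence these variables converge jointly to the same transforms of the limit process. The joint law of the transforms determines the law of that process. Indeed, for $\psi\in C_c(\R_+)$, the function $e^t\psi(t)$ is a uniform limit of polynomials in $e^{-t}$.

The transforms of $\Gamma^\infty$ are centered Gaussian, with covariance
\begin{equation}\label{eq.cov}
\int_0^\infty\!\!\int_0^\infty\frac{e^{-\mu t-\nu s}}{\sqrt{4\pi\DD|t-s|}}\dd s\dd t=\frac{\mu^{-1/2}+\nu^{-1/2}}{2\sqrt\DD\,(\mu+\nu)}.
\end{equation}
So it suffices to show that each finite sum $\sum_j\theta_jX^N(\mu_j)$ converges to the corresponding Gaussian variable.

\emph{Step 3: two independent Gaussian parts.} Integrating $e^{-\mu t/N}$ against \eqref{eq.dynkin}, with $\lambda=\mu/N$, gives $\sum_j\theta_jX^N(\mu_j)=I^N+Y^N_\infty$, where
\[
I^N:=N^{-3/4}\sum_j\theta_jG_{\mu_j/N}(\eta_0),\qquad Y^N_t:=N^{-3/4}\sum_j\theta_j\int_0^{Nt}e^{-\mu_js/N}\dd M_s^{\mu_j/N}.
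\]
Rescaling the Fourier variable by $\sqrt N$, we find
\begin{align*}
N^{-3/2}\ip{g_{\mu/N},g_{\nu/N}}&\to\beta_0(\mu,\nu):=\frac1{2\pi}\int_\R\frac{\dd p}{(\mu+\DD p^2)(\nu+\DD p^2)},\\
N^{-1/2}\ip{g_{\mu/N},\A g_{\nu/N}}&\to\beta_1(\mu,\nu):=\frac1{2\pi}\int_\R\frac{\DD p^2\dd p}{(\mu+\DD p^2)(\nu+\DD p^2)}.
\end{align*}
Here $\sigma_{\mu/N}^2$ is of order $\sqrt N$. By Proposition~\ref{prop.twoscale}, replacing each $G_{\mu_j/N}$ by $u_{\mu_j/N}$ changes $I^N$ by $o(1)$ in $L^2$. The result is a linear combination of the independent variables $\xi_x$, with coefficients $O(N^{-1/4})$. So $I^N$ is asymptotically centered Gaussian, with variance $\sum_{j,l}\theta_j\theta_l\beta_0(\mu_j,\mu_l)$.

By \eqref{eq.lln} and stationarity, for every $t\le\infty$,
\[
\ip{Y^N}_t\longrightarrow\sum_{j,l}2\theta_j\theta_l\beta_1(\mu_j,\mu_l)\int_0^te^{-(\mu_j+\mu_l)s}\dd s\quad\text{in }L^1 .
\]
The condition on jumps follows from \eqref{eq.lind}. The convergence of the brackets also makes $Y^N_\infty-Y^N_t$ small in $L^2$ for large $t$ and $N$. By Proposition~\ref{prop.mclt}, $Y^N_\infty$ is asymptotically centered Gaussian, with variance $\sum_{j,l}2\theta_j\theta_l\beta_1(\mu_j,\mu_l)/(\mu_j+\mu_l)$.

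Now condition on events that depend only on $\eta_0$ and whose probabilities are bounded below. Then $Y^N$ is still a martingale with the same bracket, and the preceding estimates persist. So $Y^N_\infty$ has the same limit under the conditioning, which means that it is asymptotically independent of $I^N$. Finally,
\[
\beta_0(\mu,\nu)+\frac{2\beta_1(\mu,\nu)}{\mu+\nu}=\frac1{2\pi(\mu+\nu)}\int_\R\Big(\frac1{\mu+\DD p^2}+\frac1{\nu+\DD p^2}\Big)\dd p,
\]
and this equals \eqref{eq.cov}.
\end{proof}

\subsection{Proof of the main theorems}
Proposition~\ref{prop.super} gives the case $\deff>2$ of Theorem~\ref{thm.next} and the case $d\ge3$ of Theorem~\ref{thm.basic}.

If $\deff\le2$, we apply Proposition~\ref{prop.crit} or Proposition~\ref{prop.sub} to $f/\kappa_n$, where $n=\deg(f)$. This multiplies the covariance by $\kappa_n^2$. By \eqref{eq.kappa},
\[
\kappa_1^2=\chi\,\bar f'(\rho)^2,\qquad\kappa_2^2=\tfrac14\chi^2\bar f''(\rho)^2 .
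\]
We obtain the first case of Theorem~\ref{thm.next}, and Theorem~\ref{thm.basic} for $d\le2$ and $\bar f'(\rho)\ne0$.

If $d\le2$ and $\bar f'(\rho)=0$, then $a(N,\deff)=o(a(N,d))$. So the limit in Theorem~\ref{thm.basic} is zero, as stated there.

Finally, $\|f\|_{-1}>0$ when $f\ne0$, as one sees by taking for $V$ a small multiple of $f$. Hence the limit in Theorem~\ref{thm.informal} is non-degenerate in every case. \qed

\end{document}
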